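\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Rma}[Thm]{Remark}
\newtheorem{Exmp}[Thm]{Example}

\newcommand{\calp}{\mathcal{P}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calz}{\mathcal{Z}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Modk}{\mathbf{Mod}_\Bbbk}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\bXbA}{\mathbf{X},\mathbf{A}}
\newcommand{\hlim}[1]{\varprojlim\nolimits^{#1}_{\calp}}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[Higher limits and polyhedral products]{A Direct Proof of the
Kishimoto--Levi Vanishing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

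\subjclass[2020]{Primary 18G10. Secondary 06A07, 55N30, 55U10}
\keywords{Finite posets, higher limits, polyhedral products, cohomology}

\begin{document}

\begin{abstract}
Kishimoto and Levi proved that a lower factoring section forces the higher
limits of a functor on a finite pointed poset to vanish, and used this to
compute the cohomology of polyhedral products. We prove their theorem by a
short computation in the cochain complex that defines higher limits. A cocycle
is reduced to zero by subtracting one explicit coboundary for each object of the
poset. The argument needs no auxiliary functors, exact sequences or acyclicity
criteria. We then deduce in full their results on lower saturated posets, which
identify the cohomology of a polyhedral product with a polyhedral tensor
product.
\end{abstract}

\maketitle

The polyhedral products of Bahri, Bendersky, Cohen and Gitler \cite{BBCG} are
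spaces assembled from cartesian products along a simplicial complex. Notbohm and
Ray \cite{NR} treated the Davis--Januszkiewicz space, a basic example, as a
homotopy colimit, and computed its cohomology by showing that certain higher
limits are zero. Kishimoto and Levi \cite{KL} carried both the construction and
the computation over to finite pointed posets. Their computation rests on the
following vanishing theorem, and the purpose of this note is to give it a
simpler proof.

\begin{Th}[{\cite[Theorem 1]{KL}}]\label{Intro-vanishing}
If $\calp$ is a finite pointed poset and $F\colon\calp\op\to\Ab$ admits a lower
factoring section (Definition \ref{Def-section}), then $\hlim{n}F=0$ for every
$n>0$.
\end{Th}

The earlier arguments known to us first establish a structural property of $F$,
and then derive acyclicity from it. The proof in \cite{KL} removes from $F$, one
at a time, subfunctors that are constant on an upper set $\calp_{\ge u}$. One
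has to check that the hypothesis is inherited by subfunctors, quotients and
smaller posets, and to compare higher limits by long exact sequences. Direct sum
decompositions into pieces of the same kind are studied in \cite{SP,BPSV}.

A second route is to show that the maps $F(x)\to\varprojlim_{\calp_{<x}}F$ are
surjective, and then to prove or quote the acyclicity of functors with this
property. It was taken in \cite{NR} for face posets. In the language of sheaves
it amounts to the acyclicity of flasque sheaves (see \cite[Lemma 7.3]{BBR}).
Carri\'on Santiago and D\'iaz Ramos \cite[Theorem C*]{CD} follow it for the
larger class of weak Mackey functors with a quasi-unit, by way of
pseudo-injectivity and fibrancy in a model category (see also \cite{Ca}).

Our proof works with a single cocycle $c$. List the objects of $\calp$ from the
bottom up, and let $u$ be the first object at which a chain in the support of
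$c$ starts. Use the section $S$ to form the cochain
\[
b(x_1,\dots,x_n)=S_{u,x_1}\,c(u,x_1,\dots,x_n),
\]
which is understood to be zero unless $u\le x_1$. Two instances of the equation
$\delta c=0$ show that $c-\delta b$ vanishes on all chains that start at $u$ or
earlier. Repeating this step reduces $c$ to zero.

The ingredients are not new. The formula for $b$ is the classical cone
contraction of a poset with a least element, which is applied to one summand at
a time in \cite{BPSV}. Transporting elements of $F(u)$ upwards by $S$, beginning
with the lowest $u$, is the idea behind the subfunctors of \cite{KL}. Sorting
chains by their end points underlies the spectral sequences of \cite{D}. What we
add is the observation that the cone formula can be applied to $F$ itself. The
cocycle equation already supplies the vanishing that \cite{KL} obtains by
passing to quotient functors.

For completeness we also prove the two main consequences of Theorem
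\ref{Intro-vanishing}. The deductions follow \cite{KL}, with the required
compatibilities gathered into one identity.

\begin{Th}[{\cite[Theorem 2]{KL}}]\label{Intro-T}
Let $\calp$ be a finite lower saturated poset, and for each vertex $v$ let
$a_v\colon M_v\to N_v$ be a map of $\Bbbk$-modules with a right inverse. Then
$\hlim{n}\calt_{\calp,\aaa}=0$ for every $n>0$, where $\aaa=\{a_v\}$.
\end{Th}

\begin{Th}[{\cite[Theorem 3]{KL}}]\label{Intro-cohomology}
Let $\calp$ be a finite lower saturated poset, with a pair of spaces $(X_v,A_v)$
for each vertex $v$. Suppose that the generalised cohomology theory $h^*$
satisfies the strong K\"unneth formula, and that each restriction map
$a_v\colon h^*(X_v)\to h^*(A_v)$ has a right inverse in $\Modk$. Then
\[
h^*(\calz_\calp(\bXbA))\cong\calt_\calp(\aaa).
\]
\end{Th}

Section \ref{Sec-Prelim} fixes the notation. Section \ref{Sec-Acyclic}, which
can be read on its own, proves Theorem \ref{Intro-vanishing} (as Theorem
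\ref{vanishing}). Section \ref{Sec-Saturated} proves Theorems \ref{Intro-T} and
\ref{Intro-cohomology} (as Theorems \ref{T-vanishing} and \ref{cohomology}), and
quotes only the Bousfield--Kan spectral sequence. The later parts of \cite{KL},
on Stanley--Reisner rings and the simplicial transform, are not considered here.

\section{Posets and polyhedral products}\label{Sec-Prelim}

We collect here the definitions from \cite{KL} that enter Theorems \ref{Intro-T}
and \ref{Intro-cohomology}.

\subsection{Posets}

All posets are finite, and are viewed as categories with an arrow $x\to y$
whenever $x\le y$. A poset $\calp$ is \emph{pointed} if it has a least object
$*$. Its \emph{vertices} are then the minimal objects of $\calp\setminus\{*\}$.
We write $V_\calp$ for the set of vertices, and $V(x)$ for the set of vertices
$v\le x$.

\subsection{Polyhedral products}

Given pairs of spaces $(\bXbA)=\{(X_v,A_v)\}_{v\in V_\calp}$, let
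$\calz^\calp_{\bXbA}\colon\calp\to\Top$ send $x$ to the subspace of
$\prod_v X_v$ consisting of the points whose $v$-th coordinate lies in $A_v$ for
all $v\notin V(x)$. Arrows are sent to inclusions. The \emph{polyhedral product}
is
\[
\calz_\calp(\bXbA)=\hocolim_\calp\calz^\calp_{\bXbA}.
\]

\subsection{Polyhedral tensor products}

Fix a commutative unital ring $\Bbbk$, an ordering of $V_\calp$, and maps of
$\Bbbk$-modules $\aaa=\{a_v\colon M_v\to N_v\}_{v\in V_\calp}$. For
$I\subseteq V_\calp$, let $T(I)$ be the tensor product over $\Bbbk$ whose $v$-th
factor is $M_v$ for $v\in I$ and $N_v$ for $v\in V_\calp\setminus I$. The
functor $\calt_{\calp,\aaa}\colon\calp\op\to\Modk$ sends $x$ to $T(V(x))$. For
$x\le y$, its structure map is $a_v$ on the factors with
$v\in V(y)\setminus V(x)$, and the identity on the others. The \emph{polyhedral
tensor product} is
\[
\calt_\calp(\aaa)=\varprojlim\nolimits_\calp\calt_{\calp,\aaa}.
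\]

Let $h^*=\bigoplus_q h^q$ be a generalised cohomology theory with values in
$\Bbbk$-modules. By the \emph{strong K\"unneth formula} we mean a natural
isomorphism $\bigotimes_i h^*(Y_i)\cong h^*(\prod_i Y_i)$ for finite families of
the spaces under consideration. If it holds and $\aaa$ consists of the
restriction maps $h^*(X_v)\to h^*(A_v)$, then naturality gives an isomorphism of
functors
\begin{equation}\label{Kunneth}
\calt_{\calp,\aaa}\cong h^*\circ\calz^\calp_{\bXbA}.
\end{equation}

\section{The vanishing theorem}\label{Sec-Acyclic}

In this section $\calp$ is any finite poset and $F\colon\calp\op\to\Ab$ is a
functor. For $x\le y$ we denote the structure map by
$F_{x,y}\colon F(y)\to F(x)$.

\subsection{Higher limits}

An \emph{$n$-cochain} $c$ assigns to each chain $x_0\le\dots\le x_n$ in $\calp$,
with repetitions allowed, an element $c(x_0,\dots,x_n)\in F(x_0)$. We say that
such a chain \emph{starts} at $x_0$. If $\sigma=(x_1,\dots,x_{n+1})$ is a chain,
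let $\sigma_k$ denote $\sigma$ with $x_k$ deleted. The coboundary of $c$ is
given, for $y\le x_1$, by
\begin{equation}\label{delta}
\delta c(y,\sigma)=F_{y,x_1}\,c(\sigma)+\sum_{k=1}^{n+1}(-1)^k c(y,\sigma_k).
\end{equation}
The higher limit $\hlim{n}F$ is the $n$-th cohomology group of this complex.
Observe that every term of \eqref{delta} except the first evaluates $c$ on a
chain starting at $y$.

\subsection{Lower factoring sections}

\begin{Defi}[\cite{KL}]\label{Def-section}
A \emph{section} of $F$ is a functor $S\colon\calp\to\Ab$ that agrees with $F$
on objects, and whose structure maps $S_{x,y}\colon F(x)\to F(y)$ satisfy
$F_{x,y}S_{x,y}=1$ for all $x\le y$. It is \emph{lower factoring} if, whenever
$x,y\le z$, there is an object $w\le x,y$ for which
\begin{equation}\label{factoring}
F_{y,z}S_{x,z}=S_{w,y}F_{w,x},
\end{equation}
and for which the same holds with $x$ and $y$ interchanged.
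\end{Defi}

\subsection{Reducing a cocycle to zero}

\begin{Thm}\label{vanishing}
If $F$ has a lower factoring section $S$, then $\hlim{n}F=0$ for every $n>0$.
\end{Thm}

\begin{proof}
List the objects of $\calp$ so that $x$ precedes $y$ whenever $x<y$. Let $n>0$,
let $u\in\calp$, and let $c$ be an $n$-cocycle that vanishes on all chains
starting at an object that precedes $u$. We construct an $(n-1)$-cochain $b$
such that $c-\delta b$ vanishes on these chains, and also on those starting at
$u$. This suffices. Indeed, the assumption on $c$ is empty when $u$ is the first
object, so running through the list turns any $n$-cocycle into zero by
subtracting coboundaries.

For a chain $\sigma=(x_1,\dots,x_n)$, set
\[
b(\sigma)=
\begin{cases}
S_{u,x_1}\,c(u,\sigma)&\text{if } u\le x_1,\\
0&\text{otherwise.}
\end{cases}
\]
Consider first a chain $(u,\sigma)$. Since $F_{u,x_1}S_{u,x_1}=1$ and
$S_{u,u}=1$,
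\[
\delta b(u,\sigma)=c(u,\sigma)+\sum_{k=1}^n(-1)^k c(u,u,\sigma_k)
=c(u,\sigma)-\delta c(u,u,\sigma)=c(u,\sigma).
\]

Now consider a chain $(y,\sigma)$ in which $y$ precedes $u$. Then $u\not\le y$,
so $b$ vanishes on chains starting at $y$, and
$\delta b(y,\sigma)=F_{y,x_1}b(\sigma)$. This is zero if $u\not\le x_1$. If
$u\le x_1$, then \eqref{factoring}, applied to $u,y\le x_1$, gives $w\le u,y$
with
\[
\delta b(y,\sigma)=S_{w,y}F_{w,u}\,c(u,\sigma)
=S_{w,y}\,\delta c(w,u,\sigma)=0.
\]
The middle equality holds because $w\le y$ precedes $u$, so that $c$ vanishes on
chains starting at $w$. Hence $c-\delta b$ is as required.
\end{proof}

\begin{Rma}
The proof uses neither a base point nor the functoriality of $S$. Moreover,
\eqref{factoring} can be weakened to the following condition: if $u,y\le x$ and
$u\not\le y$, then $F_{y,x}S_{u,x}$ is zero on $\bigcap_{w<u}\ker F_{w,u}$.
Indeed, every $w<u$ precedes $u$, so the last step of the proof shows that
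$c(u,\sigma)$ lies in this intersection. A condition of this type appears in the
definition of weak Mackey functors in \cite{CD}.
\end{Rma}

\section{Applications to lower saturated posets}\label{Sec-Saturated}

We now construct a lower factoring section of $\calt_{\calp,\aaa}$, and deduce
Theorems \ref{Intro-T} and \ref{Intro-cohomology}.

\begin{Defi}[\cite{KL}]
A finite pointed poset is \emph{lower saturated} if any two objects $x,y$ with a
common upper bound have a common lower bound $w$ such that
$V(w)=V(x)\cap V(y)$.
\end{Defi}

In \cite{KL} the object $w$ is taken to be a maximal lower bound. This makes no
difference, since replacing $w$ by a larger lower bound does not change $V(w)$.

Suppose that each $a_v\colon M_v\to N_v$ has a right inverse $s_v$. For any two
subsets $I,J\subseteq V_\calp$, let $\varphi^I_J\colon T(I)\to T(J)$ be the
tensor product of $a_v$ for $v\in I\setminus J$, of $s_v$ for
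$v\in J\setminus I$, and of the identity for all other $v$.

\begin{Lem}\label{composition}
If $I\cap J\subseteq K\subseteq V_\calp$, then
$\varphi^K_J\,\varphi^I_K=\varphi^I_J$.
\end{Lem}

\begin{proof}
Compare the $v$-th factors. If $K$ agrees at $v$ with $I$ or with $J$, then one
of the two maps on the left is the identity and the other is the map on the
right. Otherwise $v\in K\setminus(I\cup J)$, because $I\cap J\subseteq K$, and
the claim reads $a_vs_v=1$.
\end{proof}

\begin{Thm}\label{T-vanishing}
If $\calp$ is lower saturated and every $a_v$ has a right inverse, then
$\hlim{n}\calt_{\calp,\aaa}=0$ for every $n>0$.
\end{Thm}

\begin{proof}
Write $F=\calt_{\calp,\aaa}$, so that $F_{x,y}=\varphi^{V(y)}_{V(x)}$ for
$x\le y$, and put $S_{x,y}=\varphi^{V(x)}_{V(y)}$. By Lemma \ref{composition},
$S$ is a functor and $F_{x,y}S_{x,y}=1$. Given $x,y\le z$, choose $w\le x,y$
with $V(w)=V(x)\cap V(y)$. The lemma, with $K=V(z)$ and then with $K=V(w)$,
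gives
\[
F_{y,z}S_{x,z}=\varphi^{V(x)}_{V(y)}=S_{w,y}F_{w,x},
\]
and likewise with $x$ and $y$ interchanged. So $S$ is lower factoring, and
Theorem \ref{vanishing} applies.
\end{proof}

For a functor $D\colon\calp\to\Top$ and a generalised cohomology theory $h^*$,
the Bousfield--Kan spectral sequence \cite[XII.4.5]{BK} has the form
\[
E_2^{p,q}=\hlim{p}(h^q\circ D)\Longrightarrow
h^{p+q}\Bigl(\hocolim_\calp D\Bigr).
\]
Its edge homomorphism to $E_2^{0,q}$ is induced by the canonical maps
$D(x)\to\hocolim_\calp D$. It comes from filtering the homotopy colimit by the
skeleta of the nerve of $\calp$. As $\calp$ is finite, so is this filtration,
and the spectral sequence converges strongly.

\begin{Thm}\label{cohomology}
Under the hypotheses of Theorem \ref{Intro-cohomology}, the canonical maps
$\calz^\calp_{\bXbA}(x)\to\calz_\calp(\bXbA)$ induce an isomorphism
$h^*(\calz_\calp(\bXbA))\cong\calt_\calp(\aaa)$.
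\end{Thm}

\begin{proof}
Take $D=\calz^\calp_{\bXbA}$. By \eqref{Kunneth}, each $h^q\circ D$ is a direct
summand of $\calt_{\calp,\aaa}$. Theorem \ref{T-vanishing} therefore gives
$E_2^{p,q}=0$ for $p>0$, and the edge homomorphism
\[
h^q(\calz_\calp(\bXbA))\longrightarrow
\varprojlim\nolimits_\calp(h^q\circ D)
\]
is an isomorphism for all $q$. Finite limits commute with direct sums, so
summing over $q$ and using \eqref{Kunneth} once more proves the claim.
\end{proof}

Since the isomorphism is induced by maps of spaces, it respects products when
$h^*$ and the K\"unneth isomorphism are multiplicative. The hypothesis on right
inverses appears in the introduction of \cite{KL}, but not in the restatement of
the theorem in its Section 3. It cannot be omitted.

\begin{Exmp}
Let $\calp$ consist of $*$ and two vertices, so that it is lower saturated. Take
both pairs to be $(D^2,S^1)$, and let $h^*$ be singular cohomology over a field
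$\Bbbk$. The polyhedral product is the homotopy pushout of
\[
D^2\times S^1\longleftarrow S^1\times S^1\longrightarrow S^1\times D^2,
\]
which is homotopy equivalent to $S^3$. However, $\calt_\calp(\aaa)$ is the
intersection of $\Bbbk\otimes h^*(S^1)$ and $h^*(S^1)\otimes\Bbbk$ in
$h^*(S^1\times S^1)$, which is just $\Bbbk$.
\end{Exmp}

\end{document}
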